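# Topological Mirror Symmetry with Prescribed Discriminant.

Claude

*Autonomous unpublished manuscript*

## §0. Introduction.

According to Strominger, Yau and Zaslow [17], the two members of a mirror pair of Calabi-Yau threefolds should be the total spaces of dual $T^3$-fibrations. Gross [6] proved a topological form of this prediction for the quintic. He introduced well-behaved fibrations, showed that those with semistable fibres can be dualized, and built one on the quintic whose dual is a particular minimal model of the mirror quintic. Ruan [15] and Haase and Zharkov [8] have treated toric hypersurfaces, Castaño-Bernard and Matessi [2] have given Lagrangian versions of Gross's compactifications, and Ruddat and Zharkov [16] have announced an extension to all dimensions.

The discriminant of a well-behaved fibration $f:X\to B$ with semistable fibres is a graph. Over its edges the fibre is a nodal torus times a circle. The fibres over its vertices are called *dissident*, and by [6], Theorem 1.11, they are of three kinds. A trivalent vertex is *positive* if its fibre has type $(1,2)$ and *negative* if it has type $(2,1)$. These fibres have Euler characteristic $+1$ and $-1$. A four-valent vertex has a fibre of type $(1,1)$, of Euler characteristic $0$. If there are $n_+$ positive and $n_-$ negative vertices, then
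$$n_+-n_-=\chi(X).\tag{0.1}$$
In the toric constructions the graph is read off from triangulated polytopes. For the quintic this gives $n_+=50$ and $n_-=250$. One is led to ask: *Are all these singular fibres needed? Which graphs can occur for a given mirror pair?* We show that (0.1) is the only restriction.

By a *marked graph* we mean a non-empty finite graph with vertices of valency three or four, with a sign at each trivalent vertex. It may be disconnected, and may have loops, multiple edges, and circle components without vertices. In §1 we fix the choices in Gross's compactification, and call the resulting fibrations *standard*. In §2 we show that a positive and a negative vertex can be cancelled against each other without changing either the total space or its dual. This leads to

**Theorem 0.1.** *Let $X\to B$ and $\check X\to B$ be dual standard fibrations over a closed oriented three-manifold, with non-empty discriminant and monodromy group $SL_3(\mathbf Z)$. Then every marked graph satisfying (0.1) is the discriminant of a well-behaved fibration $X\to B$ with semistable fibres which has a well-behaved dual $\check X\to B$. Both fibrations have sections.*

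In §3 we use flops to supply a fibration to start from. In §4 we deduce the main result.

**Theorem 0.2.** *Let $X$ and $\check X$ be smooth closed simply connected spin six-manifolds with*
$$H^3(X,\mathbf Z)\cong H^{\rm even}(\check X,\mathbf Z),\qquad H^3(\check X,\mathbf Z)\cong H^{\rm even}(X,\mathbf Z).\tag{0.2}$$
*A marked graph is the discriminant of a well-behaved fibration $X\to S^3$, with semistable fibres and with a well-behaved dual $\check X\to S^3$, if and only if it satisfies (0.1). The least number of dissident fibres of any well-behaved $T^3$-fibration on $X$ is exactly $|\chi(X)|$.*

The spin condition and (0.2) are the necessary conditions found by Gross ([6], Proposition 2.13 and [5], Theorem 3.10). The point of the theorem is the control of the discriminant. In particular it gives the optimal form of the main theorem of [6].

**Corollary 0.3.** *Let $W$ be any non-singular minimal model of the mirror quintic. The quintic has a well-behaved fibration with semistable fibres and dual $W$ which has exactly $200$ dissident fibres, all of type $(2,1)$. No well-behaved fibration on the quintic has fewer. The discriminant can be any trivalent graph with $200$ vertices. If it is connected, the critical locus is a single closed surface of genus $101$.*

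When $\chi(X)=0$ all vertices can be removed, and this has a Riemannian consequence. Recall that the *minimal volume* of a closed manifold is the infimum of the volumes of metrics with sectional curvature in $[-1,1]$. For simply connected five-manifolds it was studied by Paternain and Petean [13].

**Corollary 0.4.** *A closed simply connected spin six-manifold with $\chi=0$ has a smooth $T^3$-fibration over $S^3$ whose discriminant is a knot. A closed simply connected spin six-manifold, in particular a simply connected Calabi-Yau threefold, has minimal volume zero if and only if its Euler characteristic is zero.*

Theorem 0.1 is an analogue of Levine's elimination of cusps [12]. The cancellation is proved with the circle actions by which Gross constructs his $(1,1)$ fibre. It rests on an isotopy between a cylinder and a pair of pants with one leg capped off. A Lagrangian isotopy of this shape, in dimension four, appears in work of Hicks [9]. The local pictures of flops and conifold transitions used in §3 go back to [6], Remark 4.5, [7] and [3].

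The results have two limitations. We prescribe the discriminant as an abstract marked graph, and do not prescribe how it is knotted in the base. Also, as in [6], the fibrations are topological: we do not claim that they are Lagrangian or come from integral affine structures.

## §1. Semistable Fibrations and Circle Actions.

Homology has integer coefficients unless stated otherwise, and $B$ is a closed connected oriented three-manifold. For a lattice or local system $L$ put $T(L)=(L\otimes\mathbf R)/L$. For $f:X\to B$ and $U\subseteq B$ put $X_U=f^{-1}(U)$. We use the terms *well-behaved* and *semistable* as in [6], Definitions 1.2 and 1.8. Fibrations assembled from the local models of [6], §2 have both properties, by the proof of Theorem 2.1 there.

A *label* on a rank three lattice $\Lambda$ is a pair of primitive elements $d\in\Lambda$, $\delta\in\Lambda^*$ with $\delta(d)=0$. It defines the transvection $v\mapsto v+\delta(v)d$, which determines the label up to an overall sign. By a transvection we always mean one of this form. The group $SL(\Lambda)$ acts transitively on labels. We write $E_{ij}$ for the transvection with label $(e_i,e_j^*)$.

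**Definition 1.1.** A *monodromy datum* is a piecewise smooth trivalent graph $\Delta\subseteq B$, possibly with circle components, and a local system $\Lambda$ of oriented rank three lattices on $B_0=B-\Delta$, whose monodromy about each edge is a transvection. At each vertex the three outgoing edges must have labels of one of the following forms.

(1) *Negative:* $(d,\delta_j)$, where the $\delta_j$ span $d^\perp$ and sum to zero.

(2) *Positive:* $(d_j,\delta)$, where the $d_j$ span $\ker\delta$ and sum to zero.

The datum is *full* if $\Delta\neq\emptyset$ and the monodromy group is $SL_3(\mathbf Z)$. The *dual* datum is $(\Delta,\Lambda^*)$. It has the opposite sign at every vertex.

Let $Y$ be a manifold and $S$ a properly embedded locally flat submanifold of codimension three. A *circle space* over $Y$ with fixed set $S$ is a space with a circle action and a proper quotient map to $Y$, which is a principal bundle over $Y-S$ and bijective over $S$. Its topology is determined by that principal bundle, as in [6], Proposition 2.5.

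**Lemma 1.2.** *Suppose $Y$ is compact and oriented of dimension $k$, $H_{k-2}(Y)=0$, and every component of $S$ meets $\partial Y$. Then an isomorphism over $\partial Y$ between two circle spaces with fixed set $S$ extends over $Y$.*

Proof. The obstruction to extending the isomorphism of principal bundles lies in $H^2(Y-S,\partial Y-S)\cong H_{k-2}(Y,S)$. This group vanishes because $H_{k-2}(Y)=H_{k-3}(S)=0$. $\bullet$

**Definition 1.3.** A *standard fibration* for $(\Delta,\Lambda)$ is a compactification $f:X\to B$ of $T(\Lambda)\to B_0$, to which the zero section extends, and which near $\Delta$ is covered by the following models. All torus actions extend the translations of $T(\Lambda)$, and all quotient maps extend the linear projections.

(E) Over a tube $U$ about part of an edge with label $(d,\delta)$, it is the model of [6], Example 2.6, (3). The torus $T(\ker\delta)$ acts. Under $T(\mathbf Zd)$, the space $X_U$ is a circle space over $U\times T(\Lambda/\mathbf Zd)$ with fixed set $(U\cap\Delta)\times\{\delta=1/2\}$.

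(N) Over a ball $U$ about a negative vertex, it is the model of [6], Example 2.6, (4). Thus $X_U$ is a circle space over $U\times T(\Lambda/\mathbf Zd)$ whose fixed set is a piecewise smooth pair of pants lying over $\Delta$ and missing the zero section. Along the outer parts of the three legs, (E) holds.

(P) Over a ball $U$ about a positive vertex, it is the model of [6], Example 2.10. Thus $T(\ker\delta)$ acts with quotient $U\times\mathbf R/\mathbf Z$, freely except over $\Delta\times\{1/2\}$. Along the three open legs, (E) holds.

Standard fibrations for dual data are dual in the sense of [6]. Whenever we modify a datum in a ball, the boundary of the ball is understood to be transverse to $\Delta$ and disjoint from the vertex balls.

**Lemma 1.4.** *Every monodromy datum has a standard fibration. If two data agree outside a ball and near its boundary, a standard fibration for the first, restricted to the outside of the ball, extends to one for the second.*

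Proof. For (N), place over the vertex a theta-shaped spine of $T^2-\{0\}$ whose three cycles are isotopic in $T^2-\{0\}$ to the circles $\{\delta_j=1/2\}$. Let these isotopies run along the three legs.

Away from the critical locus, each of Gross's models is a principal torus bundle over $U\times T^2$ or $U\times S^1$. A section over $U\times\{0\}$, together with a connection which is flat along each fibre over $U-\Delta$, identifies its smooth fibres with $T(\Lambda)$. In (E) we use a connection pulled back from the four-dimensional factor of the model. Fibrewise flat connections form a convex set. So by a partition of unity, those at the vertices can be chosen of this type along the legs, wherever (E) is required.

It remains to join two compactifications of type (E) over a tube $V$. By [6], Proposition 2.7, there is a $T(\ker\delta)$-equivariant homeomorphism between them over $V\times\mathbf R/\mathbf Z$. After multiplying it by a map $V\times\mathbf R/\mathbf Z\to T(\ker\delta)$, we may assume that it induces the identity on $V\times T(\Lambda/\mathbf Zd)$, on the zero section, and on $\Lambda$. On $T(\Lambda)$ it is then translation by $ud$, where $u$ is a real function on $(V-\Delta)\times\mathbf R/\mathbf Z$ vanishing on the zero section. Multiplying $u$ by a cut-off function along the edge interpolates between the two compactifications. $\bullet$

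**Proposition 1.5** (Gross). *Let $X$ and $\check X$ be the total spaces of dual standard fibrations for a full datum on $S^3$. Then they are simply connected, smoothable and spin, and satisfy (0.2).*

Proof. The first three assertions are [6], Theorem 2.12, Remark 2.11 and Proposition 2.13. For (0.2) we recall the argument of [5], Theorem 3.10. By simplicity ([6], Theorem 1.3), $R^qf_*\mathbf Z\cong R^{3-q}\check f_*\mathbf Z$. For $q=1,2$ these sheaves have no $H^0$ or $H^3$, since the monodromy has no invariants or coinvariants. The sections force the remaining Leray differentials to vanish. Hence $H^3(X)$ is filtered with successive quotients $\mathbf Z$, $H^4(\check X)$, $H^2(\check X)$, $\mathbf Z$. The first is split off by the section, and the last two are free. The same holds with $X$ and $\check X$ interchanged. $\bullet$

The lower bound does not require semistability.

**Lemma 1.6.** *A well-behaved $T^3$-fibration on a closed manifold $X$ has at least $|\chi(X)|$ dissident fibres.*

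Proof. All other fibres have a circle factor, so $\chi(X)$ is the sum of $b_2-b_1$ over the dissident fibres. By [6], Theorem 1.3, $b_2$ and $b_1$ are the ranks of the invariants of the local monodromy on $\Lambda$ and on $\Lambda^*$. If one of these is $3$, so is the other. If one is $2$, the other is at least $1$, since a subgroup of $SL_3$ fixing a plane pointwise also fixes its equation. Thus $|b_2-b_1|\le1$. $\bullet$

## §2. Cancelling Vertices.

Let $Y_4\to D^2$ be the $T^2$-fibration with one nodal fibre, and put $Y=Y_4\times[-1,1]$. This is a $T^2$-fibration over a three-ball, homotopy equivalent to $S^1\vee S^2$.

**Lemma 2.1.** *Let $S,S'\subseteq Y$ be properly embedded piecewise smooth annuli with the same boundary. Suppose both inclusions are isomorphisms on $\pi_1$, and both annuli miss a given section of $Y$. Then some homeomorphism of $Y$ fixing $\partial Y$ carries $S'$ to $S$.*

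Proof. Parametrize both by an annulus $A$, in the same way on $\partial A$. After composing one parametrization with a power of the Dehn twist, the two are homotopic, relative to its ends, on an arc joining the boundary circles. The remaining obstruction to a homotopy relative to $\partial A$ lies in
$$H^2(A,\partial A;\pi_2Y)\cong H_0(A;\pi_2Y)\cong H_2(Y)=\mathbf Z,$$
and is the class of the cycle $S-S'$. The group $H_2(Y)$ is generated by a fibre, which meets the section once. So the obstruction vanishes.

Triangulate, and put the track $A\times I\to Y\times I$ of a homotopy in general position. It has finitely many double points, which we remove as in [14]. Join the two preimages of a double point by an arc. Since $\pi_1A\to\pi_1Y$ is onto, the arc can be chosen so that its image is a null-homotopic loop. As $2+3<6$, this loop bounds an embedded disk which meets the track only along the loop. A regular neighbourhood of the disk is a six-ball whose preimage is a three-ball, with embedded boundary. Replace the map on this three-ball by the cone on its boundary.

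We obtain a concordance which is fixed on $\partial A$. By Hudson [10], piecewise linear embeddings of codimension at least three which are concordant relative to the boundary are ambient isotopic relative to the boundary. $\bullet$

Let $U\subseteq\mathbf R^3$ be the ball of radius $2$. Let $l$ be the chord through $(0,0,-1)$ parallel to the first axis, $m$ the chord through $(0,0,1)$ parallel to the second, and $\rho$ the segment joining these two points. Let $l'$ be obtained by dragging the middle of $l$ along $\rho$ and just through $m$. We compare
$$\Delta_U=l\cup\rho\cup m\qquad\hbox{and}\qquad\Delta'_U=l'\cup m.$$
Dragging $m$ through $l$ instead gives a tangle isotopic to $\Delta'_U$ relative to the boundary. So the situation is symmetric in $l$ and $m$.

The group $\pi_1(\partial U-\Delta_U)=\pi_1(U-\Delta_U)$ is free on meridians $x$ of one half of $l$, $y$ of one half of $m$, and $z$ of $\rho$. The meridians of the two halves of $m$ differ by $z$. Viewed along $\rho$, the tangle $\Delta'_U$ has a single crossing, whose Wirtinger relation makes these two meridians conjugate by $x$. With suitable orientations, $\pi_1(U-\Delta'_U)$ is therefore the quotient of the free group by the relation
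$$z=xyx^{-1}y^{-1}.\tag{2.1}$$

Call an ordered pair of transvections with labels $(d,\delta)$, $(d',\delta')$ *linked* if $\delta(d')=\pm1$ and $\delta'(d)=0$. Equivalently, they are $E_{12}^{\pm1}$ and $E_{23}$ in some basis. Their commutator is then $E_{13}^{\pm1}$, which generates the centre of the group they generate. Inverting either one, or conjugating it within this group, leaves the pair linked.

**Lemma 2.2.** (1) *A datum on $(U,\Delta'_U)$ for which $(x,y)$ is linked agrees near $\partial U$ with a datum on $(U,\Delta_U)$ having a negative vertex on $l$ and a positive vertex on $m$.*

(2) *In any monodromy datum, every edge joining a negative to a positive vertex has a neighbourhood which arises in this way.*

Proof. (1) Extend the local system from the punctured boundary sphere. By (2.1), $z$ acts as $E_{13}^{\pm1}$. The two meridians $x,z$ then give a negative vertex, and $y,z$ give a positive one.

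(2) Identify a neighbourhood of the edge with $(U,\Delta_U)$, with the negative vertex on $l$. Let $z$ have label $(d,\delta')$. Then $x$ has label $(d,\delta)$, where $\delta,\delta'$ is a basis of $d^\perp$, and $y$ has label $(d',\delta')$, where $d,d'$ is a basis of $\ker\delta'$. Hence $(x,y)$ is linked, with commutator $z$ or $z^{-1}$. In the first case (2.1) holds. In the second, change the identification by a half turn of the lower half of $U$ about $\rho$. This exchanges the ends of $l$, so it inverts $x$ modulo the centre. Now (2.1) holds. $\bullet$

**Proposition 2.3.** *Let two data on $B$ agree outside $U$, and be related inside $U$ as in Lemma 2.2. Let $X$ and $X'$ be standard fibrations for them which agree outside $U$. Then the identity on the outside extends to a homeomorphism $X'\to X$. The same holds for the dual data.*

Proof. Use a basis as above. The vector $e_1$ and the covector $e_3^*$ are invariant over $U$. The vector $e_1$ lies in $\ker\delta$ for every edge label, and it is the vector $d$ of the negative vertex. Thus $T(\mathbf Ze_1)$ acts on $X_U$ and $X'_U$. The action is free away from its fixed points, since along $m$ the vector $e_1$ and the vanishing cycle form a basis of $\ker e_3^*$.

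Both quotients carry a residual action of $T(\mathbf Ze_2)$. Along $m$ this comes from the two-torus actions in (E) and (P). Elsewhere the quotients are just $T(\Lambda/\mathbf Ze_1)$. By means of $e_3^*$, both are circle spaces over $U\times\mathbf R/\mathbf Z$ with fixed set $m\times\{1/2\}$. By Lemma 1.2 they can be identified relative to the boundary. Correcting by a map $U\to S^1$, we may also assume that the zero sections correspond. The common quotient has monodromy a transvection about $m$, so it is the space $Y$ of Lemma 2.1.

Now $X_U$ and $X'_U$ are circle spaces over $Y$. The fixed set $S'$ of $X'_U$ is a cylinder over $l'$. The fixed set $S$ of $X_U$ is a pair of pants over $l\cup\rho$ whose leg over $\rho$ closes up at the positive vertex. Indeed, there the torus action is that on $\mathbf C^3$, and $T(\mathbf Ze_1)$ fixes a coordinate axis. So $S$ is also an annulus. The core circle of each annulus has degree one under $e_3^*$, so it generates $\pi_1Y$. Both annuli miss the zero section.

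By approximation, the identifications with $Y$ can be taken smooth outside a thin tube about $m$. Inside this tube $S'$ is absent, and $S$ is the full preimage of $\rho\times\{1/2\}$, which is a smooth disk. Thus both annuli are piecewise smooth, and Lemma 2.1 carries $S'$ to $S$ relative to $\partial Y$. Since $H_3(Y)=0$, Lemma 1.2 lifts this to a homeomorphism $X'_U\to X_U$ which is the identity on the boundary.

For the dual data the pair $(y,x)$ is linked. The same argument applies with $l$ and $m$ interchanged. $\bullet$

The position halfway between $l$ and $l'$ gives the four-valent vertex.

**Lemma 2.4.** *The fibration on $X'_U$ can be replaced, without changing the space $X'_U$ or the map on its boundary, by one with a single dissident fibre, of type $(1,1)$, to which the section extends. The same can be done for the dual, so that the new fibrations are dual.*

Proof. Let $l''$ be obtained by dragging $l$ only as far as $m$. Over the annulus $l''\times\mathbf R/\mathbf Z$, the space $Y$ is a circle bundle except at one point. Choose a piecewise smooth section $S''$ of it as follows. On the boundary use $S'$. On $l''\times\{0\}$ avoid the zero section. On the remaining square extend radially towards the special point.

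Lemma 2.1 gives a homeomorphism $\Phi$ of $Y$, fixing $\partial Y$, with $\Phi(S')=S''$. The composition $X'_U\to Y\xrightarrow{\Phi}Y\to U$ is the model of [6], Example 2.6, (5). The zero section of $Y$ lifts to it compatibly with the boundary, because $\pi_2(S^1)=0$. The new discriminant is the cone on four points, so the monodromy is determined by the boundary. The dual is treated in the same way. $\bullet$

Consider the following two operations on trivalent marked graphs.

(a) Join two distinct points of edges by a new edge, with one end negative and the other positive.

(b) Delete an edge with ends of opposite sign, and erase the two bivalent vertices which remain.

**Lemma 2.5.** *Two trivalent marked graphs with the same value of $n_+-n_-$ are related by these operations.*

Proof. Take nearby points $p_1,p_2$ on an edge, and nearby points $q_1,q_2$ elsewhere. Add an edge $p_1q_1$ with $p_1$ positive, and an edge $p_2q_2$ with $p_2$ negative. Then delete the short edges $p_1p_2$ and $q_1q_2$. The effect is to cut the graph at two arbitrary points of edges and to rejoin the ends in either of the two other ways.

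By (a), we may assume that the two graphs have the same $n_+>0$ and the same $n_-$. They then differ only in the pairing of half-edges and in the number of circle components. Cutting and rejoining can exchange the partners of any two half-edges, and can split off or absorb a circle. $\bullet$

*Proof of Theorem 0.1.* Operation (b) can be performed on the datum without changing $X$ or $\check X$, by Lemma 2.2, (2), Lemma 1.4 and Proposition 2.3.

For (a), let $p$ and $q$ be the two points. As the datum is full, there is an embedded path from $p$ to $q$, with interior in $B_0$, along which the two transvections are linked in the desired order. A thin neighbourhood of the path meets $\Delta$ in a trivial two-string tangle, so it can be identified with $(U,\Delta'_U)$. Now apply Lemma 2.2, (1) and Proposition 2.3.

Neither operation changes the monodromy group, because for both tangles the fundamental group of the complement is generated by loops in $\partial U$. So the operations can be repeated, and Lemma 2.5 proves the theorem for trivalent graphs.

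Given a general marked graph, separate each four-valent vertex into two arcs and realize the resulting trivalent graph. Join the corresponding pairs of points by disjoint paths as above, and apply Lemma 2.4 in a neighbourhood of each path. $\bullet$

## §3. Flops and Conifold Transitions.

Let $U(1)$ act on $\mathbf C^4$ with weights $(1,1,-1,-1)$, and put
$$R_t=\{|a_1|^2+|a_2|^2-|b_1|^2-|b_2|^2=t\}/U(1).$$
For $t\ne0$ this is the total space of $\mathcal O_{\mathbf P^1}(-1)^{\oplus2}$, which is diffeomorphic to $S^2\times\mathbf R^4$. Passing from $R_t$ to $R_{-t}$ is the Atiyah flop.

Let $M$ be a smooth closed oriented simply connected spin six-manifold. Each $C\in H_2(M)$ is represented by an embedded sphere with trivial normal bundle. By general position and $\pi_2(SO(4))=0$, disjoint framed spheres in given classes are unique up to isotopy. Identify a neighbourhood of the sphere with $R_t$, preserving the orientations of both the neighbourhood and the sphere. This defines the *flop of $M$ along $C$*. It is again simply connected and spin, with the same $H_2$ and $b_3$. The usual formulas for a flop say that the function
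$$P_M(\xi)=\xi^3/6-p_1(M)\,\xi/24,\qquad \xi\in H^2(M),$$
decreases by $\phi(\xi\cdot C)$, where $\phi(c)=(c^3-c)/6$.

We use Wall's theorem ([18], Theorem 5; see also [19]) in the following form. For such manifolds with torsion-free homology, $P_M$ is integer valued and $\xi^2\eta\equiv\xi\eta^2\bmod2$. If two of them have the same $b_3$, every isomorphism of $H^2$ preserving $P_M$ is induced by an orientation preserving diffeomorphism.

**Lemma 3.1.** *Two smooth closed oriented simply connected spin six-manifolds with isomorphic homology groups are related by flops.*

Proof. Suppose first that the homology is torsion-free. Fix any identification of the second cohomology groups, and coordinates $x_i$ on them. As $\phi$ is odd, the changes in $P_M$ produced by sequences of flops form a group. This group contains $\phi(x_i)$,
$$\phi(2x_i)-8\phi(x_i)=x_i,\qquad \phi(x_i\pm x_j)-\phi(x_i)\mp\phi(x_j)=\pm x_ix_j(x_i\pm x_j)/2,$$
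and the third difference $x_ix_jx_k$ of $\phi$. By the parity condition, the cubic part of $P_M$ is that of an integral combination of these polynomials. What remains is linear and integer valued, so it is also in the group. Wall's theorem finishes this case, and the diffeomorphism obtained induces the chosen identification.

In general, let $H$ be the common second homology group, and choose a presentation $0\to\mathbf Z^k\to F\to H\to0$ with $F$ free. For either manifold $M$, the class of this extension is a $k$-tuple of elements of
$${\rm Ext}(H,\mathbf Z)={\rm Tors}\,H^3(M)\cong{\rm Tors}\,H_3(M).$$
By the Hurewicz theorem and the Whitney trick, these are represented by disjoint embedded three-spheres. Their normal bundles are trivial since $\pi_2(SO(3))=0$. The second homology of their complement is the extension of $H$ by the $k$ meridians which these classes define, namely $F$. Surgery on the three-spheres therefore gives a simply connected spin manifold $M^+$ with $H_2(M^+)=F$. Comparing Euler characteristics, $b_3(M^+)=b_3(M)$.

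We recover $M$ from $M^+$ by surgery on two-spheres representing the basis of $\mathbf Z^k\subseteq F$. By the first case, the two manifolds $M^+$ are related by flops, compatibly with $F$. The flops can be performed away from these two-spheres, so they also relate the original manifolds. $\bullet$

Now let $X\to S^3$ and $\check X\to S^3$ be dual standard fibrations for a full datum. Fix points $p_0,p_1$ on oriented edges, with labels $(d_0,\delta_0)$ and $(d_1,\delta_1)$ in nearby fibres. Fix an orientation preserving isomorphism $g$ between these two lattices such that $gd_0=d_1$ and $\delta_0,\delta_1g$ is a basis of $d_0^\perp$. A *matching path* is an embedded path $\gamma$ from $p_0$ to $p_1$, with interior in $B_0$, whose parallel transport is $g$. Such paths exist because the datum is full.

A thin neighbourhood $U$ of $\gamma$ meets $\Delta$ in arcs $l_0,l_1$, whose labels we now write as $(d,\delta_0)$ and $(d,\delta_1)$. Then $X_U$ is a circle space over $U\times T^2$ with fixed set $S_0\sqcup S_1$, where $S_i=l_i\times\{\delta_i=1/2\}$. The two circles $\{\delta_i=1/2\}$ meet transversally in one point $c$. The orbits over $\gamma\times\{c\}$ form a two-sphere, oriented by $\gamma$ and $d$. Let $C_\gamma\in H_2(X)$ be its class.

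**Lemma 3.2.** *Every class in $H_2(X)$ is $C_\gamma$ for some matching path.*

Proof. Put $\pi=\pi_1(B_0)$ and $K=\ker(\pi\to SL_3(\mathbf Z))$. If a loop $k$ fixes a vector $v$, let $[k,v]$ be the class of the torus swept out by a circle of class $v$ along $k$. Composing $\gamma$ with $k\in K$ adds $[k,d]$ to $C_\gamma$, and $k\mapsto[k,d]$ is a homomorphism. All primitive vectors are conjugate to $d$ under $\pi$. So it suffices to show that the classes $[k,v]$ with $k\in K$ generate $H_2(X)$.

Let $X_0=f^{-1}(B_0)$. We have
$$H_2(X,X_0)\cong H^4(f^{-1}(\Delta))\cong H^1(\Delta)\cong H_2(S^3,B_0).$$
The map $f_*$ from the first of these groups to the last is split by the section, so it is an isomorphism. Since $H_2(S^3)=0$, the map $H_2(X_0)\to H_2(X)$ is onto. In the Serre spectral sequence of $X_0\to B_0$, the coinvariants of $\bigwedge^2\Lambda$ vanish. The summand $H_2(B_0)$ is carried by the section, and so dies in $X$. We get a surjection $H_1(\pi,\Lambda)\to H_2(X)$. It kills $[\mu,v]$ whenever $\mu$ is a meridian fixing $v$, since that torus bounds a solid torus over the meridian disk.

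Consider the exact sequence
$$H_1(K)\otimes\Lambda\longrightarrow H_1(\pi,\Lambda)\longrightarrow H_1(SL_3(\mathbf Z),\Lambda)\longrightarrow0.$$
Every transvection is the image of a meridian. So it remains to show that the last group is generated by the cycles $(E-1)\otimes v$, where $E$ is a transvection fixing $v$.

This group is the kernel of $I\otimes_{SL_3(\mathbf Z)}\Lambda\to\Lambda$, where $I$ is the augmentation ideal, which is generated by the $E_{ij}-1$. Modulo the cycles just named, the tensor product is spanned by the elements $x_{ij}=(E_{ij}-1)\otimes e_j$, and $x_{ij}$ maps to $e_i$. So the kernel is spanned by the differences $x_{ij}-x_{ik}$. But such a difference is congruent to $(E_{ij}E_{ik}-1)\otimes(e_j-e_k)$, and $E_{ij}E_{ik}$ is a transvection fixing $e_j-e_k$. $\bullet$

**Proposition 3.3.** *Let $C\in H_2(X)$, and give $X$ any smooth structure.*

(1) *There is a full datum with dual standard fibrations $X'$, $\check X'$ such that $X'$ is homeomorphic to the flop of $X$ along $C$, and $\check X'$ is homeomorphic to $\check X$.*

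(2) *There is a full datum with a standard fibration $X'$ such that $H_2(X')\cong H_2(X)/\mathbf ZC$ and $\chi(X')=\chi(X)-2$.*

Proof. In both cases we change the datum in the neighbourhood $U$ of a matching path and use Lemma 1.4. The datum remains full, as in the proof of Theorem 0.1.

(1) Drag $l_0$ along $\gamma$ through $l_1$. The monodromy on $U$ is abelian, so this gives a new datum. During this motion $S_0$ passes through $S_1$ transversally at one point.

To compare this with the flop, apply the Hopf maps of $(a_1,b_2)$ and $(a_2,b_1)$. They identify $\mathbf C^4/T^2$ with $\mathbf R^3\times\mathbf R^3$, and make $R_t$ a circle space over a hyperplane $\mathbf R^5$. Its fixed set consists of two planes, which pass through each other transversally as $t$ changes sign. The Chern class about each plane is $\pm1$, and either sign can be changed by a reflection. Hence, just before the crossing, $X_U$ is isomorphic to $R_t$ over a small five-ball. Replacing this piece by the corresponding piece of $R_{-t}$ gives a circle space whose fixed set is isotopic, relative to the boundary, to that of $X'_U$. Since $H_3(U\times T^2)=0$, Lemma 1.2 identifies it with $X'_U$.

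Thus $X'$ is obtained from $X$ by a flop. The embedding of $S^2\times\mathbf R^4$ used here can be isotoped to a smooth one, since $\pi_i(TOP/O)=0$ for $i\le2$ (see [11]). Complex conjugation reverses the orientation of $R_t$ and commutes with the flop, so the embedding can be taken to preserve orientation. Its core then has class $\kappa C_\gamma$ with $\kappa=\pm1$. All matching paths have isomorphic neighbourhoods, including orientations and labels, so $\kappa$ can be taken independent of $\gamma$. By Lemma 3.2 we can arrange $\kappa C_\gamma=C$.

On the dual side, $T(\mathbf Z\delta_0)\times T(\mathbf Z\delta_1)$ acts on $\check X_U$. This exhibits $\check X_U$ as the fibre product of two circle spaces over $U\times\mathbf R/\mathbf Z$, with fixed sets $l_0\times\{1/2\}$ and $l_1\times\{1/2\}$. In this four-manifold the crossing change is an isotopy: move one arc briefly in the $\mathbf R/\mathbf Z$ direction. Lemma 1.2, applied to each factor, gives $\check X'_U\cong\check X_U$ relative to the boundary.

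(2) Take $C_\gamma=C$. Replace $l_0\cup l_1$ by a tree with two vertices, each adjacent to one endpoint of $l_0$ and one of $l_1$. The middle edge has label $(d,\pm\delta_0\pm\delta_1)$, so both vertices are negative. Hence $\chi(X')=\chi(X)-2$.

A circle space $Z$ over a connected $Y$, with non-empty fixed set $S$, has $H_1(Z)=H_1(Y)$, and has a Smith-Gysin sequence ([1], III.10)
$$H_1(Y,S)\longrightarrow H_2(Z)\longrightarrow H_2(Y)\longrightarrow0.$$
For both $X_U$ and $X'_U$ we have $Y=U\times T^2$ and $H_1(S)\to H_1(Y)$ onto, so $H_1(Y,S)=\tilde H_0(S)$. For $X_U$ this group is cyclic, with generator mapping to the class of the sphere over $\gamma$. For $X'_U$ it is zero, as the new fixed set is connected. Therefore $H_2(X'_U)=H_2(Y)$ is the quotient of $H_2(X_U)$ by the class of this sphere, compatibly with the maps from the common boundary. These maps are isomorphisms on $H_1$, so the claim follows from the Mayer-Vietoris sequence. $\bullet$

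**Proposition 3.4.** *Any two manifolds satisfying the hypotheses of Theorem 0.2 are homeomorphic to the total spaces of dual standard fibrations for a full datum on $S^3$.*

Proof. Start with the unlink of six components, with meridians acting by the six $E_{ij}$. This datum is full. We first adjust the homology by Proposition 3.3, (2), used on either side. By the formula for $\chi$, killing a class of infinite order does not change $b_3$, while killing the zero class increases $b_3$ by two. At each stage, (0.2) determines the homology of either total space from that of the other.

Kill a set of generators of $H_2(X)$. Then $H_2(\check X)$ is free and $b_3(\check X)=2$. Kill a basis of $H_2(\check X)$, so that both spaces have the homology of $S^3\times S^3$. Killing the zero class of $\check X$ repeatedly makes $H_2(X)$ free of any given rank, with $b_3(X)=2$. Killing independent classes in $H_2(X)$ then makes it any finitely generated abelian group. Finally, killing the zero class of $X$ repeatedly makes $b_3(X)$ any positive even number.

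The two total spaces now have the required homology. By Lemma 3.1 and Proposition 3.3, (1), we can change the first into the required manifold without changing the second. We then do the same for the second. $\bullet$

## §4. Minimal Fibrations.

*Proof of Theorem 0.2.* Condition (0.1) is necessary, by counting singular fibres. It is sufficient by Proposition 3.4 and Theorem 0.1. Since $\chi(X)$ is even, there is a marked graph with exactly $|\chi(X)|$ vertices, all trivalent and of the sign of $\chi(X)$. If $\chi(X)=0$ we take a circle. Lemma 1.6 shows that this number is the least possible. $\bullet$

*Proof of Corollary 0.3.* By [6], §4, the quintic and Gross's model of the mirror quintic are simply connected with torsion-free cohomology, and have $(b_2,b_3)=(1,204)$ and $(101,4)$. Fundamental groups, Betti numbers and torsion in $H^3$ are the same for all non-singular minimal models. So Theorem 0.2 applies, with $\chi(X)=-200$.

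If all vertices are negative, the critical locus is a closed surface made of $200$ pairs of pants, glued according to the graph. It is orientable by [6], Theorem 2.17. If the graph is connected, the surface therefore has genus $101$. $\bullet$

*Remark 4.1.* For Gross's own model of the mirror, the number $200$ can be reached without §3. His discriminant has five positive vertices on each edge of a four-simplex. In any two-dimensional face containing that edge, these are adjacent to five distinct negative vertices. Choose a different face for each of the ten edges, and apply Proposition 2.3 to the resulting fifty disjoint edges of the discriminant.

*Proof of Corollary 0.4.* If $\chi(X)\ne0$, the Chern-Gauss-Bonnet formula bounds the minimal volume from below. Suppose $\chi(X)=0$. Then $b_3=2b_2+2$, so (0.2) holds with $\check X=X$. By Proposition 3.4 and the proof of Theorem 0.1, $X$ has a standard fibration for a full datum whose discriminant is a knot. Transport along the knot sends its label $(d,\delta)$ to $(\epsilon d,\epsilon\delta)$ for some sign $\epsilon$.

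*Claim.* We can arrange that $\epsilon=-1$.

Proof. Use operation (a) to add an edge from $p$ to $q$ along a path $\gamma$. Then use (b) to delete one of the two old arcs from $p$ to $q$. The result is again a knot. In the ball of Lemma 2.2, the vector $d$ of $l$ and the covector $\delta'$ of $m$ are invariant. So the sign of the new knot can be computed in the intermediate graph, on the cycle formed by the new edge and the surviving arc. To do so, one carries the vector of the label through the negative vertex and the covector through the positive vertex.

As the datum is full, we may compose $\gamma$ with a loop whose monodromy negates the label at $q$. This changes neither the transvections in the ball about $\gamma$ nor the transport along the surviving arc. It does change by a sign the identification of their labels at $q$. So both values of $\epsilon$ occur. $\bullet$

Let $N$ be a tubular neighbourhood of the knot. Then $X_N$ is the mapping torus of a homeomorphism $\psi$ of $Y_4\times S^1$. This homeomorphism normalizes the action of $T(\ker\delta)$ and covers the map $(b,\vartheta)\mapsto(b,-\vartheta)$ of $D^2\times\mathbf R/\mathbf Z$. Because the monodromy has determinant one, it acts trivially on $\ker\delta/\mathbf Zd$.

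There is a diffeomorphism which induces the same maps as $\psi$ on the torus and on $D^2\times\mathbf R/\mathbf Z$, namely fibrewise inversion on $Y_4$ composed with a shear of the $S^1$ factor into $T(\mathbf Zd)$. Away from the critical locus, it differs from $\psi$ by a function with values in $T(\ker\delta)$. After correcting by a homomorphism $\mathbf R/\mathbf Z\to T(\ker\delta)$, this function has a logarithm. So $\psi$ is isotopic to a diffeomorphism through maps of the same kind. Smoothing the equivariant gluing map over $\partial N$ as well, we obtain a smooth structure on $X$ in which the fibration and the local torus actions are smooth. By Zhubr's classification [19], homeomorphic smooth closed simply connected six-manifolds are diffeomorphic. This proves the first assertion.

The longitude acts on $\ker\delta$ with eigenvalues $-1$ and $1$, so it fixes a primitive vector $w$ independent of $d$. The circle $T(\mathbf Zw)$ acts on $X_N$ with finite stabilizers. Over each small ball in $B_0$ the three-torus acts freely, and on overlaps it contains this circle. These actions form a polarized $F$-structure of positive rank. By Cheeger and Gromov [4], Theorem 3.1, a closed manifold with such a structure has metrics of bounded sectional curvature and arbitrarily small volume. $\bullet$
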